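\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}

\begin{document}

\title{One-way amplification to macroscopic gain in a dynamical superradiant phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical superradiant phase (DSRP) of the squeezing-Dicke model was recently proposed, within a linearized theory, as a closed Hermitian nonreciprocal amplifier. We find the limit of this amplifier, remove it with one more cavity mode, and prove that the resulting isolation survives in the full quantum dynamics of $N$ atoms. For one cavity mode of frequency $\omega$ with two-photon drive $\eta$, the linearized gains in the two directions never differ by more than the factor $(\omega+2|\eta|)/(\omega-2|\eta|)$, which is sharp. A second mode that closes a flux loop can be decoupled from the amplified quadrature at every point of the DSRP, while the Hamiltonian stays bounded below. The backward gain then remains of order one until the forward gain reaches $N^{2/3}$. It is $O(N^{2/3}\ln N)$ when the forward gain reaches order $N$, the largest order that energy conservation allows. We also derive the saturation law with an error bound. The DSRP turns out to be an excited saddle with lifetime $(\ln N)/2\kappa$, where $\kappa$ is its growth rate.
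\end{abstract}

\maketitle

\emph{Introduction --}Atoms coupled collectively to a cavity field can order spontaneously and fill the cavity with a macroscopic number of photons~\cite{Dicke,HeppLieb,Baumann}. For many atoms, the fluctuations about such a superradiant state are described by a quadratic bosonic Hamiltonian~\cite{Emary}. Cavity loss can make the collective dynamics nonreciprocal~\cite{Chiacchio}, and standard designs for directional amplifiers likewise combine a synthetic flux with dissipation~\cite{Ranzani,Metelmann}.

Squeezing offers a way to dispense with the bath, because it makes the Bogoliubov--de Gennes (BdG) matrix non-Hermitian~\cite{WangClerk,Flynn}. It has been used for quadrature-selective directional transport~\cite{McDonald,Wanjura}. Del Pino, Slim and Verhagen observed unidirectional amplification in an unstable trimer of mechanical resonators, together with its saturation at classical amplitudes~\cite{delPino}. Lu, Wang, Chen and Zhang recently brought these ideas to the Dicke model~\cite{Lu}. They found a dynamical superradiant phase (DSRP), in which mean-field order coexists with complex BdG frequencies and a flux biases the amplification. These predictions rest on quadratic Hamiltonians. An unstable quadratic Hamiltonian is unbounded below and gives unlimited gain, so it cannot tell whether a finite quantum system remains directional at its largest gain. We know of no earlier result that settles this question.

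Here, we answer it for the DSRP. We first show that the model of Ref.~\cite{Lu} always has finite isolation, at most $3/2$ for the drive used there. We then add one cavity mode that makes the linear isolation infinite. Our main result concerns the exact $N$-atom dynamics. A single quantum produces an output of order $N$ in one direction, while the output in the other direction is smaller by a power of $N$. The longer derivations are in the Supplemental Material (SM) below.

\emph{Hamiltonian and the unstable mode--}We take $N$ two-level atoms with total spin $j=N/2$ and the Hamiltonian $\hat H=\hat H_0+\hat H_d$, where
\begin{align}
\hat H_0={}&\omega\hat a^\dagger\hat a+\eta(\hat a^2+\hat a^{\dagger2})+\Delta\hat J_z+\frac{2\gamma}{N}(\hat J_x^2-\hat J_y^2)\nonumber\\
&+\frac{2\lambda}{\sqrt N}(e^{-i\theta}\hat a+e^{i\theta}\hat a^\dagger)\hat J_x,\\
\hat H_d={}&\omega_d\hat d^\dagger\hat d+\nu(\hat a^\dagger\hat d+\hat d^\dagger\hat a)
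+\frac{2}{\sqrt N}(\Lambda^*\hat d+\Lambda\hat d^\dagger)\hat J_x .
\end{align}
$\hat H_0$ is the model of Ref.~\cite{Lu}. The added mode $\hat d$, which we call the port, has a real hopping $\nu$ to the cavity and a complex coupling $\Lambda$ to the atoms. We assume $\Delta,\lambda>0$, $2|\eta|<\omega$ and $\nu^2<\omega_d(\omega-2|\eta|)$. Formulas for $\hat H_0$ alone follow by deleting the port.

Let $\hat r=(\hat x_a,\hat p_a,\hat x_d,\hat p_d)/\sqrt j$ collect the field quadratures, and let $\hat{\mathbf s}=\hat{\mathbf J}/j$. Up to a constant, $\hat H=j\,h(\hat r,\hat{\mathbf s})$ with
\begin{equation}
h=\tfrac12r^TAr+(g\cdot r)s_x+\Delta s_z+\gamma(s_x^2-s_y^2)
\end{equation}
and $g=2(\lambda\cos\theta,\lambda\sin\theta,\mathrm{Re}\,\Lambda,\mathrm{Im}\,\Lambda)$. Our assumptions make the photonic matrix $A$ positive definite, so $\hat H$ is bounded below. Let $\Sigma$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The field response to a source $e^{\sigma t}$ is $\phi(\sigma)=(\sigma-\Sigma A)^{-1}\Sigma g$, and the susceptibility is
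\begin{equation}\label{chi}
\chi(\sigma)=-g\cdot\phi(\sigma)=\sum_n\frac{\chi_n\Omega_n^2}{\Omega_n^2+\sigma^2},\qquad\chi_n\ge0,
\end{equation}
where $\Omega_n$ are the photonic normal frequencies.

Define $K=\chi(0)-2\gamma$, $c=\Delta/K$ and $\mu=2\gamma-K$. For $K>\Delta$ there is a superradiant stationary point $z_*=(r_*,\mathbf s_*)$, with $\mathbf s_*=(\sqrt{1-c^2},0,-c)$ and $r_*=-\sqrt{1-c^2}\,A^{-1}g$. It also has a parity image. The DSRP is the region
\begin{equation}\label{dsrp}
\Delta<K<2\gamma .
\end{equation}
Without the port, $\chi(0)=4\lambda^2(\omega-2\eta\cos2\theta)/(\omega^2-4\eta^2)$. At $\Delta=\omega$ the two boundaries in Eq.~(\ref{dsrp}) are then the couplings $\lambda_c^{\rm NP}$ and $\lambda_c^{\rm SR}$ of Ref.~\cite{Lu}.

This state is not the ground state, although Ref.~\cite{Lu} treats it as one. The point with $r=0$, $s_x=0$ and $s_z=-\Delta/2\gamma$ lies lower in $h$ by $\mu(2\gamma K-\Delta^2)/(4\gamma K)>0$. Such competition between $x$- and $y$-polarized states is known for Dicke models with atomic interactions~\cite{Herrera}. We therefore regard the DSRP as a prepared state, the product of coherent states at $z_*$.

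With spin quadratures $X,P$ transverse to $\mathbf s_*$, the fluctuation Hamiltonian is
\begin{equation}\label{h2}
h_2=\tfrac12\delta r^TA\,\delta r+c(g\cdot\delta r)X+\tfrac12(K+2\gamma c^2)X^2-\tfrac12\mu P^2 .
\end{equation}
It has exactly one pair of complex BdG frequencies $\pm i\kappa$, where $\kappa$ is the unique positive root of
\begin{equation}\label{kappa}
\kappa^2=\mu\left\{K(1-c^2)+c^2[\chi(0)-\chi(\kappa)]\right\}.
\end{equation}
In the coordinates $(\delta r,X,P)$, the growing and decaying modes are $v^\pm=(c\,\phi(\pm\kappa),1,\mp\kappa/\mu)$. All other modes are bounded (SM, Sec.~1). For $t\ge0$ the linear propagator is therefore
\begin{equation}\label{S}
S(t)=e^{\kappa t}vw^T+O(1),\quad v=v^+,\quad w=\frac{\Sigma v^-}{v^{+T}\Sigma v^-}.
\end{equation}
The vector $w$ selects the quadrature that is amplified, and $v$ determines where the output appears.

\emph{Limited nonreciprocity of a single cavity mode--}Let $\hat n_a$ and $\hat n_d$ count the quanta of the displaced cavity modes. Let $\hat n_b=j-\mathbf s_*\cdot\hat{\mathbf J}$ count the flipped atoms. We write $|0\rangle$ for the prepared state and $|1_k\rangle$ for the state with one quantum in mode $k$. The gain from mode $k$ to mode $l$ is
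\begin{equation}
G_{k\to l}(t)=\langle1_k|\hat n_l(t)|1_k\rangle-\langle0|\hat n_l(t)|0\rangle .
\end{equation}
The first term is the transmission ratio of Ref.~\cite{Lu}. We subtract the second because it is present without any input. One quantum adds the unit matrix to the covariance of mode $k$. Hence the linearized gain is $G^0_{k\to l}=\frac12\|S_{lk}\|_F^2$, where $\|S_{lk}\|_F$ is the Frobenius norm of a $2\times2$ block of $S$. By Eq.~(\ref{S}),
\begin{equation}\label{G0}
G^0_{k\to l}=\tfrac12|v_l|^2|w_k|^2e^{2\kappa t}+O(e^{\kappa t}),
\end{equation}
and $G^0_{k\to l}$ is bounded if $v_l=0$ or $w_k=0$.

Consider first $\hat H_0$ alone. A real source $f\propto e^{\sigma t}$ drives the cavity according to $i\dot a=\omega a+2\eta a^*+\lambda e^{i\theta}f$. The solution is $a=-\alpha(\sigma)f$, with
\begin{equation}\label{alpha}
\alpha(\sigma)=\lambda\,\frac{(\omega+i\sigma)e^{i\theta}-2\eta e^{-i\theta}}{\omega^2-4\eta^2+\sigma^2}.
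\end{equation}
Since $\alpha(\pm\kappa)\neq0$, both directions are amplified at the same rate, with or without the vacuum subtraction. Since $|v_b^+|=|v_b^-|$, their ratio tends to
\begin{equation}\label{ratio}
\lim_{t\to\infty}\frac{G^0_{b\to a}}{G^0_{a\to b}}
=\left|\frac{\omega+i\kappa-2\eta e^{-2i\theta}}{\omega+i\kappa-2\eta e^{2i\theta}}\right|^2 .
\end{equation}

The asymmetry is bounded at all times. Put $\Omega=\sqrt{\omega^2-4\eta^2}$ and $\mathcal R=(\omega+2|\eta|)/(\omega-2|\eta|)$. A symplectic map $D$ of the cavity quadratures, with singular values $\mathcal R^{\pm1/4}$, turns $A$ into $\Omega$ times the identity and aligns $g$ with the $x$ axis. In this frame $h_2$ is even under reversal of both momenta, so its propagator obeys $\|S'_{ab}(t)\|_F=\|S'_{ab}(-t)\|_F$. The identity $S'(-t)=\Sigma^{-1}S'(t)^T\Sigma$ equates this to $\|S'_{ba}(t)\|_F$. Because $S_{ab}=DS'_{ab}$ and $S_{ba}=S'_{ba}D^{-1}$, we obtain
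\begin{equation}\label{bound}
\mathcal R^{-1}G^0_{a\to b}(t)\le G^0_{b\to a}(t)\le\mathcal R\,G^0_{a\to b}(t).
\end{equation}
The limit (\ref{ratio}) equals $\mathcal R$ when $\cos2\theta=2\eta/\omega$, $\eta\sin2\theta>0$ and $\kappa=\Omega$. This rate occurs in the DSRP, because $\kappa\to0$ as $\mu\to0$ and $\kappa^2\ge\gamma^2-\Delta^2$ at $K=\gamma$. The bound is thus sharp. The shifted atomic boson of Ref.~\cite{Lu} differs from ours by a rescaling of $X$ and $P$, which changes neither Eq.~(\ref{ratio}) nor Eq.~(\ref{bound}). At the value $\eta=0.1\omega$ used there, no flux or coupling gives an asymmetry above $3/2$.

\emph{One-way amplification through a dark port--}The port closes a loop, so it is driven along two paths:
\begin{equation}
i\dot d=\omega_dd+\nu a+\Lambda f .
\end{equation}
If $d=0$, the cavity still obeys $a=-\alpha(\sigma)f$. The response $\phi(\sigma)$ is unique, so its port component vanishes exactly when $\Lambda=\nu\alpha(\sigma)$. We impose this on the \emph{decaying} mode,
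\begin{equation}\label{dark}
\Lambda=\nu\,\alpha(-\kappa),\qquad\nu\neq0 .
\end{equation}
Then $w_d=0$, while $w_a$ and $w_b$ are nonzero. Also $v_d\ne0$, because $\alpha(\kappa)\neq\alpha(-\kappa)$. For $l=a,b$ it follows that
\begin{equation}
G^0_{l\to d}\simeq\tfrac12|v_d|^2|w_l|^2e^{2\kappa t},\qquad\sup_{t\ge0}G^0_{d\to l}<\infty .
\end{equation}
Only one quadrature is amplified, but both quadratures of the port are isolated.

Equation (\ref{dark}) is implicit, since $\kappa$ depends on $\Lambda$. It can be solved at every DSRP point of $\hat H_0$, for every $\omega_d>0$ and all sufficiently small $\nu\neq0$. To see this, let $\kappa_0$ be the rate without the port, and set $\Lambda=\nu\alpha(-\kappa')$ with $\kappa'\in[\kappa_0/2,2\kappa_0]$. For small $\nu$ the matrix $A$ stays positive and the inequalities (\ref{dsrp}) persist. The root $\kappa$ of Eq.~(\ref{kappa}) is continuous in $\kappa'$ and tends to $\kappa_0$ uniformly as $\nu\to0$. The map $\kappa'\mapsto\kappa$ therefore sends the interval into itself and has a fixed point.

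Neither weak hopping nor a two-photon drive is necessary. For example, take $\omega=\omega_d=\lambda=1$, $\eta=\theta=0$, $\nu=1/\sqrt2$, $\Lambda=\frac12e^{-i\pi/4}$, $\Delta=15/7$ and $\gamma=11/7$. Then $\chi(0)=6$, $\chi(1)=2$, $K=20/7$, $c=3/4$ and $\mu=2/7$. Equations (\ref{kappa}) and (\ref{dark}) both hold with $\kappa=1$.

For $\eta=0$ the dark-port condition fixes the loop flux at $\arg\Lambda-\theta=-\arctan(\kappa/\omega)$, for $\nu>0$. Thus $\kappa$ plays the role of the damping rate in a dissipative isolator~\cite{Metelmann}, as growing signals do in virtual absorption~\cite{Li}. The linear mechanism has a direct precedent in Ref.~\cite{delPino}. At the equal couplings and flux $\pi/2$ used there, the growing mode of the lossless trimer vanishes on one resonator. We next show that our isolation survives quantum nonlinearity and saturation.

\emph{Nonreciprocal amplification at finite atom number--}Write $\hat y=(\hat r-r_*,\hat{\mathbf s}-\mathbf s_*)$, keeping all three spin components in $\hat y_b$. The Heisenberg equations are exactly
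\begin{equation}\label{heis}
\dot{\hat y}=L\hat y+B(\hat y,\hat y),
\end{equation}
with $B$ symmetric and bilinear. The vectors $v$ and $w$ extend to right and left eigenvectors of $L$. The classical unstable manifold is the bounded curve $W(\zeta)$ defined by
\begin{equation}\label{W}
\kappa\zeta W'=LW+B(W,W),\qquad W=\zeta v+O(\zeta^2).
\end{equation}
We measure time by $\rho=e^{\kappa t}/\sqrt j$, and denote the amplified quadrature by $\hat\xi=\sqrt j\,w\cdot\hat y(0)$.

Fix any point of the DSRP, with or without the port, and any $\rho_0>0$. Start from a number state of $\hat n_a,\hat n_b,\hat n_d$ with fixed occupations. For all $N\ge2$ and all $t\ge0$ with $\rho\le\rho_0$, we prove (SM, Secs.~2--6) that
\begin{align}
\langle\hat n_l(t)\rangle&=\langle\hat n_l(t)\rangle_{\rm BdG}+O(e^{4\kappa t}/N),\label{lin}\\
\langle\hat n_l(t)\rangle&=\tfrac j2\big\langle|W_l(\rho\hat\xi)|^2\big\rangle+O(N^{2/3}\ln N).\label{sat}
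\end{align}
The implied constants do not depend on $N$ or $t$. Equation (\ref{sat}) also holds for any fixed finite superposition of number states.

Equation (\ref{lin}) justifies the linear theory whenever $e^{2\kappa t}\ll N$. Equation (\ref{sat}) takes over at saturation. It says that the macroscopic output remembers the initial state only through the distribution of $\hat\xi$. The picture of a quantum seed followed by classical motion goes back to superfluorescence~\cite{Haake}, and spreading along unstable manifolds is well studied in semiclassics~\cite{Schubert,Taboada}. Here we need that picture with an error bound for the coupled spin and field.

In the state $|0\rangle$, the distribution of $\hat\xi$ tends to a centered Gaussian $p(\zeta)$ of variance $\frac12\sum_k|w_k|^2$. In $|1_k\rangle$ it tends to $p+\frac12|w_k|^2p''$. At fixed $\rho$, Eq.~(\ref{sat}) thus gives
\begin{equation}\label{rank}
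\lim_{N\to\infty}\frac{G_{k\to l}}{j}=\frac{|w_k|^2}{4}\int|W_l(\rho\zeta)|^2\,p''(\zeta)\,d\zeta .
\end{equation}
The gain factorizes into an input weight and an output function even after saturation. Equation (\ref{sat}) also gives the lifetime of the DSRP. Starting from $|0\rangle$, the fraction of flipped atoms vanishes as $\rho\to0$ and has a positive limit at every fixed $\rho>0$. The prepared state therefore lasts for a time $(\ln N)/2\kappa+O(1)$.

Now impose the dark-port condition (\ref{dark}). For $l=a,b$ and any $\epsilon>0$, the exact gains obey
\begin{align}
G_{l\to d}&=\tfrac12|v_d|^2|w_l|^2e^{2\kappa t}\left[1+O(e^{-\kappa t}+\rho^2)\right],\label{fwd}\\
|G_{d\to l}|&\le C_\epsilon\,(1+e^{3\kappa t}/N)\quad\text{if }e^{2\kappa t}\le N^{1-\epsilon},\label{bwd1}\\
|G_{d\to l}|&\le C\,N^{2/3}\ln N\qquad\ \ \text{if }\rho\le\rho_0.\label{bwd2}
\end{align}
Equation (\ref{fwd}) follows from Eqs.~(\ref{G0}) and (\ref{lin}), and Eq.~(\ref{bwd1}) is proved in SM, Sec.~4. Equation (\ref{bwd2}) follows from Eq.~(\ref{sat}), because $\hat\xi$ does not act on the port.

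The backward gain thus remains of order one until the forward gain reaches $N^{2/3}$. At any small fixed $\rho$ the forward gain is proportional to $N$, and the isolation is still at least of order $N^{1/3}/\ln N$. No gain of higher order is possible, since energy conservation bounds every $\langle\hat n_l\rangle$ by $CN$.

Reversing the signs of $\theta$ and $\arg\Lambda$ reverses the direction of amplification. It leaves $\kappa$ unchanged and gives $v_d=0$ with $w_d\neq0$. By Eq.~(\ref{lin}), the total port occupation, including amplified vacuum noise, is then $O(1+e^{4\kappa t}/N)$. For this sign the amplifier is one-way even without the vacuum subtraction, as long as $e^{2\kappa t}\ll N$. We do not claim isolation at saturation in this case.

\emph{Conclusion--}The DSRP is an excited saddle whose lifetime grows logarithmically with the atom number. With one cavity mode its nonreciprocity is limited by the sharp bound (\ref{bound}). One additional mode removes this limit throughout the phase. The result is a closed, time-independent Hamiltonian, bounded below, that amplifies a single quantum to order $N$ with an isolation that diverges as a power of $N$. Our estimates cover times up to $(\ln N)/2\kappa+O(1)$. They do not include cavity loss, and we have not shown that the exponents in Eqs.~(\ref{bwd1}) and (\ref{bwd2}) are optimal.

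\onecolumngrid
\section*{Supplemental Material}

Constants $C$ may depend on the model parameters, $\rho_0$, the initial occupations and the order of a moment, but not on $j$ or $t$. We write $\rho_t=e^{\kappa t}/\sqrt j$ and use $j^{-1}\le\rho_t^2\le\rho_0^2$ throughout, where $\rho_0$ always denotes the fixed upper limit. $\hat H$ is a positive oscillator Hamiltonian plus terms at most linear in the field, with bounded coefficients. It is therefore self-adjoint, and its evolution preserves Schwartz vectors. This justifies the differentiations and integrations by parts below.

\subsection*{1. Linear spectrum and exact equations}

Write $\mathbf s=\mathbf s_*\sqrt{1-X^2-P^2}+X\mathbf e_1+P\mathbf e_2$, with $\mathbf e_1=(c,0,\sqrt{1-c^2})$ and $\mathbf e_2=(0,-1,0)$. Since $\mathbf e_1\times\mathbf e_2=\mathbf s_*$, the pair $X,P$ is canonical at $z_*$. At that point $\nabla_{\mathbf s}h=-K\mathbf s_*$, and expansion to second order gives Eq.~(\ref{h2}). Let $\mathcal M$ be the matrix of $2h_2$. Completing the square in $\delta r$ leaves $\frac12K(1-c^2)X^2-\frac12\mu P^2$. Hence $\mathcal M$ is nondegenerate with exactly one negative direction.

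The linear equations are
\[
\dot X=-\mu P,\qquad\dot P=-(K+2\gamma c^2)X-c\,g\cdot\delta r,\qquad\delta\dot r=\Sigma(A\,\delta r+c\,gX).
\]
A solution proportional to $e^{\sigma t}$ has $\delta r=c\,\phi(\sigma)X$ and $\sigma^2=\mu[K+2\gamma c^2-c^2\chi(\sigma)]$. This is Eq.~(\ref{kappa}). The sum in Eq.~(\ref{chi}) follows by bringing $A$ to symplectic normal form. Dividing Eq.~(\ref{kappa}) by $\kappa^2$ gives
\[
1=\mu\Big[\frac{K(1-c^2)}{\kappa^2}+c^2\sum_n\frac{\chi_n}{\Omega_n^2+\kappa^2}\Big].
\]
The right side decreases strictly from $\infty$ to $0$. The root is therefore unique and continuous in the parameters.

Conservation of $h_2$ gives $h_2(v^\pm)=0$. A nondegenerate form with one negative direction cannot vanish on a plane, so $v^{+T}\mathcal Mv^-=\kappa\,v^{+T}\Sigma v^-\ne0$. The plane spanned by $v^\pm$ thus contains the negative direction. Its $\mathcal M$-orthogonal complement is invariant and carries a positive conserved energy, so the motion there is bounded. This proves Eq.~(\ref{S}).

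The exact equations are $\dot r=\Sigma(Ar+gs_x)$ and $\dot{\mathbf s}=\nabla_{\mathbf s}h\times\mathbf s$, with operator products symmetrized. They give Eq.~(\ref{heis}) with
\[
B(y,y)=\big(0,\ \mathbf b(y)\times y_b\big),\qquad\mathbf b(y)=(g\cdot\delta r+2\gamma\,\delta s_x,\,-2\gamma\,\delta s_y,\,0).
\]
The matrix $L$ maps every vector into the tangent space at $z_*$, where it acts as the invertible matrix $\Sigma\mathcal M$. So $L$ is the direct sum of $\Sigma\mathcal M$ and one zero eigenvalue. Consequently $e^{Lt}=e^{\kappa t}vw^T+O(1)$ for $t\ge0$, and there is an inner product with $(y,Ly)_*\le\kappa|y|_*^2$. Finally, $\hat{\mathbf J}^2=j(j+1)$ shows that the identity
\begin{equation}\label{nl}
\hat n_l=\tfrac j2|\hat y_l|^2-\tfrac12
\end{equation}
holds for the atoms as well as for the photons.

\subsection*{2. Husimi representation}

We use the Husimi form of the dynamics, derived for the Dicke model by Altland and Haake~\cite{Altland}, and rederive what we need. Let $|z\rangle$ be the product coherent state at $z=(r,\mathbf s)$, with the Liouville measure normalized by $\int|z\rangle\langle z|\,dz=1$. The Poisson brackets are $\{r_i,r_k\}=\Sigma_{ik}$ and $\{s_x,s_y\}=s_z$, cyclically. With $\nabla$ the tangential gradient,
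\begin{equation}\label{V}
|z\rangle\langle z|\,\hat z_i=(z_i+V_i/j)\,|z\rangle\langle z|,\qquad V_i=\tfrac12\big(\nabla_i+i\{z_i,\cdot\}\big).
\end{equation}
For photons this is the standard coherent-state identity. For the spin it suffices, by rotation invariance, to check it at the north pole. There $|z\rangle\langle z|\hat J_z=j|z\rangle\langle z|$, $|z\rangle\langle z|\hat J_-=0$ and $|z\rangle\langle z|\hat J_+=(\partial_{s_x}+i\partial_{s_y})|z\rangle\langle z|$. The vector fields $V_i$ do not depend on $j$, and their coefficients have bounded derivatives of all orders.

The Husimi function $Q_t=|\langle z|\psi_t\rangle|^2$ is a probability density. We denote its averages by $\mathbb E_t$. By Eq.~(\ref{V}), $\partial_tQ=2j\,\mathrm{Im}\,h(z+V/j)Q$. The polynomial $h$ is quadratic, with symmetric Hessian $h_{ik}$, and $\sum h_{ik}\{z_i,z_k\}=0$. Hence, exactly,
\[
\partial_tQ=\{h,Q\}+j^{-1}\sum_{ik}h_{ik}\,\mathrm{Im}(V_iV_k)\,Q .
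\]
Integration by parts gives, for twice differentiable $f$ of polynomial growth,
\begin{equation}\label{FP}
\frac{d}{dt}\mathbb E_tf=\mathbb E_t\big[\{f,h\}+j^{-1}\mathcal Df\big],\qquad|\mathcal Df|\le C(|\nabla f|+|\nabla^2f|).
\end{equation}
The operator $\mathcal D$ has no term of order zero. Indeed, $\mathrm{div}\,V_i$ equals $0$ for photons and $-s_i$ for the spin, so that term again contracts $h_{ik}$ with an antisymmetric bracket.

\subsection*{3. Moment bounds}

Put $R=|y|_*$. Every term of $B(y,y)$ contains a factor $y_b$, and $|y_b|\le2$ on phase space. Thus $|B(y,y)|_*\le CR^2/(1+R)$. For a suitable $\beta\ge2$, classical orbits obey
\[
\dot R\le\kappa R\,\frac{1+\beta R}{1+R}.
\]
The function $u=R(1+\beta R)^{1/\beta-1}$ has $d\ln u/d\ln R=(1+R)/(1+\beta R)$. Therefore
\begin{equation}\label{u}
\{u,h\}\le\kappa u,\qquad u\le R\le C(u+u^\beta).
\end{equation}
For $m\ge2$ the function $u^m$ is twice continuously differentiable, and $|\mathcal Du^m|\le Cu^{m-2}$. For $R\le1$ this holds because $u$ is comparable to $R$. For $R\ge1$ it holds because $|\mathcal Du^m|\le Cu^m/R$ and $u^2\le CR$.

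Equation (\ref{FP}) and H\"older's inequality now give
\[
\frac{d}{dt}(\mathbb E_tu^m)^{2/m}\le2\kappa(\mathbb E_tu^m)^{2/m}+C/j .
\]
At $t=0$ we have $\mathbb E_0|y|^m\le Cj^{-m/2}$. This is because in a number state $|y_l|^2$ has a rescaled gamma or beta distribution of width $O(1/j)$, and the bound extends to finite superpositions. Hence $\mathbb E_tu^m\le C\rho_t^m$, and Eq.~(\ref{u}) gives $\mathbb E_t|y|^m\le C\rho_t^m$.

Operator moments follow from Eq.~(\ref{V}):
\[
\langle\hat y_{i_1}\cdots\hat y_{i_m}\rangle=\int(y_{i_1}+V_{i_1}/j)\cdots(y_{i_m}+V_{i_m}/j)\,Q_t\,dz .
\]
After integration by parts, a term with $p$ factors $V$ is $O(j^{-p}\rho_t^{\max(m-2p,0)})$. We conclude that
\begin{equation}\label{mom}
\mathbb E_t|y|^m\le C\rho_t^m,\qquad|\langle\hat y_{i_1}\cdots\hat y_{i_m}\rangle|\le C\rho_t^m,\qquad\langle\hat n_l\rangle=\tfrac j2\,\mathbb E_t|y_l|^2+O(1).
\end{equation}

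\subsection*{4. Gain before saturation}

The equal-time moments $M_m=\langle\hat y^{\otimes m}\rangle$ satisfy, by Eq.~(\ref{heis}),
\begin{equation}\label{hier}
M_m(t)=(e^{Lt})^{\otimes m}M_m(0)+\int_0^t(e^{L(t-t')})^{\otimes m}B_mM_{m+1}(t')\,dt',
\end{equation}
with fixed linear maps $B_m$. We use the elementary bounds
\begin{equation}\label{int}
\int_0^te^{m\kappa(t-t')}\rho_{t'}^{\,p}\,dt'\le
\begin{cases}C\rho_t^{\,p},&p>m,\\ Cj^{1/2}\rho_t^{\,m},&p=m-1.\end{cases}
\end{equation}

A number state is an eigenstate of the parity $(-1)^{\hat n_a+\hat n_b+\hat n_d}$, which reverses all tangent components of $\hat y$. The remaining component is $\mathbf s_*\cdot\hat y_b=-\hat n_b/j$. Hence $M_3(0)=O(j^{-2})$, and $M_2(0)$ equals its bosonic value up to $O(j^{-2})$. Inserting $M_4=O(\rho_t^4)$ in Eq.~(\ref{hier}) gives $M_3=O(\rho_t^4)$. Inserting this in turn shows that $M_2$ equals its BdG value up to $O(\rho_t^4)$. With Eq.~(\ref{nl}), this proves Eq.~(\ref{lin}).

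Now let $w_d=0$, and let $\delta M_m$ be the difference between the moments for $|1_d\rangle$ and $|0\rangle$. It also obeys Eq.~(\ref{hier}). Both states are products that differ only in the port, and both have zero mean port quadratures. So every nonzero component of $\delta M_m(0)$ carries at least two port indices. Since $e^{Lt}$ is bounded on port vectors,
\[
(e^{Lt})^{\otimes m}\delta M_m(0)=O(e^{(m-2)\kappa t}j^{-m/2})=O(\rho_t^{m-2}/j).
\]
Fix $n\ge4$. Start from $\delta M_n=O(\rho_t^n)$ and apply Eqs.~(\ref{hier}) and (\ref{int}) downward in $m$. This gives
\[
|\delta M_m|\le C\big(j^{-1}\rho_t^{m-2}+j^{-1/2}\rho_t^m+\rho_t^n\big),\qquad4\le m\le n .
\]
For $m=3$, the parity bound $\delta M_3(0)=O(j^{-2})$ removes the first term, so $|\delta M_3|\le C(j^{-1/2}\rho_t^3+\rho_t^n)$. One more step yields $|\delta M_2|\le C(j^{-1}+j^{-1/2}\rho_t^3+\rho_t^n)$. By Eq.~(\ref{nl}),
\[
|G_{d\to l}|\le C\big(1+e^{3\kappa t}/j+j\rho_t^n\big).
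\]
Choosing $n\ge2/\epsilon$ proves Eq.~(\ref{bwd1}).

\subsection*{5. Classical flow near the saddle}

The coefficients of $W=\sum_{n\ge1}W^{[n]}\zeta^n$ satisfy $W^{[1]}=v$ and
\[
W^{[n]}=(n\kappa-L)^{-1}\sum_{m=1}^{n-1}B(W^{[m]},W^{[n-m]}),\qquad n\ge2 .
\]
The inverses are uniformly bounded, so a Catalan-number majorant gives convergence near $\zeta=0$. Let $\Phi_t$ be the classical flow of $y$. The relation $W(e^{\kappa t}\zeta)=\Phi_t(W(\zeta))$ extends $W$ to all real $\zeta$. The curve lies on the compact set $|\mathbf s|=1$, $h=h(z_*)$. By Eq.~(\ref{W}), each $(\zeta\partial_\zeta)^nW$ is a polynomial in $W$. Hence
\begin{equation}\label{Wder}
|\partial_\zeta^nW|\le C(1+|\zeta|)^{-n}\quad(n\ge0),\qquad|W|\le C|\zeta|,\qquad|W-\zeta v|\le C\zeta^2 .
\end{equation}

For a phase-space point $y$, let $\Pi_t$ denote any fixed power of $1+e^{\kappa t}|y|$. The power may change from line to line. Equation (\ref{u}) gives $|\Phi_t(y)|\le Ce^{\kappa t}|y|\Pi_t$.

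Let $\bar y(t)$ be the midpoint of two orbits, possibly equal, that start within $C|y|$ of the saddle. Let $U(t,t')$ be the propagator of $\dot e=Le+2B(\bar y,e)$. We claim that
\begin{equation}\label{U}
\|U(t,t')\|\le Ce^{\kappa(t-t')}\Pi_t\qquad(0\le t'\le t).
\end{equation}
While $e^{\kappa t}|y|\le1$, the growth rate in the norm $|\cdot|_*$ is at most $\kappa+Ce^{\kappa t}|y|$, and the second term has a bounded integral. Afterwards we use the Euclidean norm. The term $\mathbf b(\bar y)\times e_b$ is a rotation and does not change $|e|$, and $|\mathbf b(e)\times\bar y_b|\le C|e|$. The growth rate is thus bounded by a constant. This second stage lasts at most $\kappa^{-1}\ln(1+e^{\kappa t}|y|)$, so it contributes a factor $\Pi_t$. This proves Eq.~(\ref{U}).

Take $\bar y=\Phi_t(y)$. Then $\nabla\Phi_t=U(t,0)$ and $\nabla^2\Phi_\tau=2\int_0^\tau U(\tau,t)B(\nabla\Phi_t,\nabla\Phi_t)\,dt$. Therefore
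\begin{equation}\label{der}
|\nabla\Phi_\tau|\le Ce^{\kappa\tau}\Pi_\tau,\qquad|\nabla^2\Phi_\tau|\le Ce^{2\kappa\tau}\Pi_\tau .
\end{equation}

Next take $e(t)=\Phi_t(y)-W(e^{\kappa t}w\cdot y)$. It obeys the same linear equation, with $\bar y$ the midpoint of these two orbits. By Eq.~(\ref{Wder}), $|e(0)|\le C|y|$ and $|w\cdot e(0)|\le C|y|^2$. Hence $|e^{Lt}e(0)|\le C|y|\Pi_t$. In Duhamel's formula
\[
e(\tau)=e^{L\tau}e(0)+2\int_0^\tau U(\tau,t)\,B\big(\bar y(t),e^{Lt}e(0)\big)\,dt,
\]
the integrand is at most $Ce^{\kappa\tau}|y|^2\Pi_\tau\le C|y|\Pi_\tau$. Thus
\begin{equation}\label{shadow}
|\Phi_\tau(y)-W(e^{\kappa\tau}w\cdot y)|\le C(1+\tau)|y|\,\Pi_\tau .
\end{equation}

\subsection*{6. Saturation law}

Let $T$ be the final time, with $\rho_T\le\rho_0$. Define $t_1$ by $e^{\kappa t_1}=j^{1/6}$, so that $\rho_{t_1}=e^{-2\kappa t_1}=j^{-1/3}$. If $T\le t_1$, Eqs.~(\ref{mom}) and (\ref{Wder}) show that both sides of Eq.~(\ref{sat}) are $O(j^{1/3})$ up to the stated error, and there is nothing more to prove. Let $T>t_1$. We treat the intervals $[t_1,T]$ and $[0,t_1]$ separately.

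On $[t_1,T]$, apply Eq.~(\ref{FP}) to $f_t(y)=|\Phi_{T-t}(y)_l|^2$. The transport terms cancel, leaving $\frac{d}{dt}\mathbb E_tf_t=j^{-1}\mathbb E_t\mathcal Df_t$. Equation (\ref{der}) gives $|\mathcal Df_t|\le Ce^{2\kappa(T-t)}\Pi_{T-t}$. Since $e^{\kappa(T-t)}\rho_t=\rho_T$, Eq.~(\ref{mom}) gives $\mathbb E_t\Pi_{T-t}\le C$. Integrating in time,
\[
\big|\mathbb E_T|y_l|^2-\mathbb E_{t_1}f_{t_1}\big|\le Cj^{-1}e^{2\kappa(T-t_1)}\le Cj^{-1/3}.
\]
Put $F(\zeta)=|W_l(\rho_T\zeta)|^2$ and $\zeta=w\cdot y/\rho_{t_1}$. Using Eq.~(\ref{shadow}) with $\tau=T-t_1\le C\ln N$, we obtain
\begin{equation}\label{stage2}
\mathbb E_T|y_l|^2=\mathbb E_{t_1}F(\zeta)+O(j^{-1/3}\ln N).
\end{equation}

On $[0,t_1]$, consider the Heisenberg operator $\hat\zeta_t=w\cdot\hat y(t)/\rho_t$. It starts at $\hat\xi$ and obeys $d\hat\zeta_t/dt=w\cdot B(\hat y,\hat y)/\rho_t$. For real $q$,
\[
\frac{d}{dt}\langle e^{iq\hat\zeta_t}\rangle=\frac{iq}{\rho_t}\int_0^1\big\langle e^{iqx\hat\zeta_t}\,w\cdot B(\hat y,\hat y)\,e^{iq(1-x)\hat\zeta_t}\big\rangle\,dx .
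\]
The equal-time commutators satisfy $\|[\hat\zeta_t,\hat y_i]\|\le C/(j\rho_t)\le C\rho_t$. With Eq.~(\ref{mom}), this gives $\|\hat y_ie^{iqx\hat\zeta_t}\psi\|\le C(1+|q|)\rho_t$ for $|x|\le1$. By the Cauchy--Schwarz inequality the derivative is at most $C|q|(1+q^2)\rho_t$. Hence
\begin{equation}\label{cf1}
\big|\langle e^{iq\hat\zeta_{t_1}}\rangle-\langle e^{iq\hat\xi}\rangle\big|\le C|q|(1+q^2)\,j^{-1/3}.
\end{equation}

It remains to compare the operator and Husimi distributions at $t_1$. In the Schr\"odinger picture, with $\hat\zeta=w\cdot\hat y/\rho_{t_1}$, define
\[
I(x)=\int e^{iq(1-x)\zeta}\,Q^{(x)}\,dz,\qquad Q^{(x)}=\langle z|e^{iqx\hat\zeta}|\psi_{t_1}\rangle\langle\psi_{t_1}|z\rangle .
\]
Then $I(0)=\mathbb E_{t_1}e^{iq\zeta}$, $I(1)=\langle e^{iq\hat\zeta_{t_1}}\rangle$ and $\int|Q^{(x)}|\,dz\le1$. By Eq.~(\ref{V}),
\[
I'(x)=\frac{iq}{j\rho_{t_1}}\int e^{iq(1-x)\zeta}\,(w\cdot V)Q^{(x)}\,dz .
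\]
Integration by parts gives $|I'|\le C|q|(1+|q|)/(j\rho_{t_1}^2)=C|q|(1+|q|)j^{-1/3}$. So the bound (\ref{cf1}) also holds with $\mathbb E_{t_1}e^{iq\zeta}$ in place of $\langle e^{iq\hat\zeta_{t_1}}\rangle$.

Let $E(\zeta)$ be the difference between the cumulative distribution of $\zeta$ under $\mathbb E_{t_1}$ and that of $\hat\xi$. We have shown that its Fourier transform is at most $C(1+q^2)j^{-1/3}$. By Eq.~(\ref{Wder}), the first four derivatives of $F$ are bounded in $L^2$, uniformly in $\rho_T\le\rho_0$. Parseval's identity and the Cauchy--Schwarz inequality then give
\[
\big|\mathbb E_{t_1}F(\zeta)-\langle F(\hat\xi)\rangle\big|=\Big|\int F'E\,d\zeta\Big|\le Cj^{-1/3}\int(1+q^2)\,|\widehat{F'}(q)|\,dq\le Cj^{-1/3}.
\]
Together with Eqs.~(\ref{mom}) and (\ref{stage2}), this proves Eq.~(\ref{sat}).

Finally, as $j\to\infty$ the matrix elements of $\sqrt j\,\hat y$ between fixed number states tend to those of bosonic quadratures, and the component along $\mathbf s_*$ tends to zero. The moments of $\hat\xi$ thus converge to those of a bosonic quadrature, whose distribution is determined by its moments. Its characteristic function is $\exp(-\frac14q^2\sum_k|w_k|^2)$ in $|0\rangle$, and acquires the factor $1-\frac12q^2|w_k|^2$ in $|1_k\rangle$. Since $W$ is bounded and continuous, Eq.~(\ref{rank}) follows.

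\begin{thebibliography}{99}
\bibitem{Dicke} R. H. Dicke, Phys. Rev. \textbf{93}, 99 (1954).
\bibitem{HeppLieb} K. Hepp and E. H. Lieb, Ann. Phys. (N.Y.) \textbf{76}, 360 (1973).
\bibitem{Baumann} K. Baumann, C. Guerlin, F. Brennecke, and T. Esslinger, Nature \textbf{464}, 1301 (2010).
\bibitem{Emary} C. Emary and T. Brandes, Phys. Rev. E \textbf{67}, 066203 (2003).
\bibitem{Chiacchio} E. I. R. Chiacchio, A. Nunnenkamp, and M. Brunelli, Phys. Rev. Lett. \textbf{131}, 113602 (2023).
\bibitem{Ranzani} L. Ranzani and J. Aumentado, New J. Phys. \textbf{17}, 023024 (2015).
\bibitem{Metelmann} A. Metelmann and A. A. Clerk, Phys. Rev. X \textbf{5}, 021025 (2015).
\bibitem{WangClerk} Y.-X. Wang and A. A. Clerk, Phys. Rev. A \textbf{99}, 063834 (2019).
\bibitem{Flynn} V. P. Flynn, E. Cobanera, and L. Viola, New J. Phys. \textbf{22}, 083004 (2020).
\bibitem{McDonald} A. McDonald, T. Pereg-Barnea, and A. A. Clerk, Phys. Rev. X \textbf{8}, 041031 (2018).
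\bibitem{Wanjura} C. C. Wanjura, J. J. Slim, J. del Pino, M. Brunelli, E. Verhagen, and A. Nunnenkamp, Nat. Phys. \textbf{19}, 1429 (2023).
\bibitem{delPino} J. del Pino, J. J. Slim, and E. Verhagen, Nature \textbf{606}, 82 (2022).
\bibitem{Lu} Y.-Q. Lu, J.-L. Wang, Q.-H. Chen, and Y.-Y. Zhang, Non-Hermiticity of an anomalous superradiant phase, arXiv:2606.26770.
\bibitem{Herrera} R. Herrera Romero, M. A. Bastarrachea-Magnani, and R. Linares, Critical phenomena in light-matter systems with collective matter interactions, arXiv:2207.13132.
\bibitem{Li} H. Li, A. Mekawy, A. Krasnok, and A. Al\`u, Phys. Rev. Lett. \textbf{124}, 193901 (2020).
\bibitem{Haake} F. Haake, H. King, G. Schr\"oder, J. Haus, and R. Glauber, Phys. Rev. A \textbf{20}, 2047 (1979).
\bibitem{Schubert} R. Schubert, R. O. Vallejos, and F. Toscano, How do wave packets spread? Time evolution on Ehrenfest time scales, arXiv:1112.4056.
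\bibitem{Taboada} R. Taboada, Long-time propagation of coherent states in a normally hyperbolic setting, arXiv:2602.22834.
\bibitem{Altland} A. Altland and F. Haake, Equilibration and macroscopic quantum fluctuations in the Dicke model, arXiv:1201.6514.
\end{thebibliography}

\end{document}
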